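\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Strong Taylor Conjecture}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cA}{\mathcal{A}}
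\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\dag\medskip}

\title{Taylor's Conjecture in Simple and Stable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of the strong Taylor conjecture for graphs with a simple first-order theory: if such a graph has chromatic number greater than $\beth_2$, then it contains every finite subgraph of some shift graph. It therefore has elementary extensions of arbitrarily large chromatic number. Halevi, Kaplan, and Shelah proved this for stable graphs. We also lower their bounds. The bound $2^{\aleph_0}$ suffices for stable graphs and for supersimple graphs, and superstable graphs satisfy the conjecture as originally stated, with the bound $\aleph_0$.

The proof uses forking to cut a graph into countable independent pieces, and then rebuilds a shift graph from a single edge.
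\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A central problem about infinite graphs is to find the finite subgraphs that a large chromatic number forces. The standard examples are the shift graphs $\Sh_n(\lambda)$ of Erd\H{o}s and Hajnal \cite{eh}. For fixed $n$ and infinite $\lambda$ they all have the same finite subgraphs, and their chromatic numbers are unbounded. Taylor \cite{taylor} asked whether every graph of uncountable chromatic number likewise shares its finite subgraphs with graphs of arbitrarily large chromatic number. Erd\H{o}s, Hajnal, and Shelah \cite{ehs} proposed the shift graphs as the explanation.

\begin{conj*}
If $\chi(G)>\aleph_0$, then for some $n$ the graph $G$ contains every finite subgraph of $\Sh_n(\omega)$.
\end{conj*}

For arbitrary graphs there are two obstacles:
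\begin{enumerate}
\item Hajnal and Komj\'ath \cite{hk} refuted the strong conjecture. Demanding a larger chromatic number does not repair it; see Proposition \ref{zykov}.
\item Komj\'ath and Shelah \cite{ks} showed that Taylor's own question consistently has a negative answer.
\end{enumerate}

Halevi, Kaplan, and Shelah discovered that model-theoretic hypotheses restore the conjecture. In \cite{hks1} they proved it for $\omega$-stable graphs, and obtained its conclusion for superstable graphs with $\chi(G)>2^{\aleph_0}$. In \cite{hks2} they obtained the conclusion for stable graphs with $\chi(G)>\beth_2=2^{2^{\aleph_0}}$. They took up simple theories in \cite{hks3}, showing that a simple graph whose cardinality and chromatic number are both $\mu^+$ has arbitrarily large finite cliques. No shift graph $\Sh_n(\lambda)$ with $n\geq 2$ meets that cardinality hypothesis. To our knowledge, the problem for simple graphs of arbitrary cardinality has remained open. We settle it with the bound that was known for stable graphs.

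\begin{theorem*}[\ref{main}]
Let $G$ be a graph. If
\begin{enumerate}
\item the theory of $G$ is simple; and
\item $\chi(G)>\beth_2$,
\end{enumerate}
then for some $n$ the graph $G$ contains every finite subgraph of $\Sh_n(\omega)$.
\end{theorem*}

The same method improves the bounds of \cite{hks1} and \cite{hks2}. All results are in ZFC.

\begin{theorem*}
The same conclusion holds in each of the following cases.
\begin{itemize}
\item The theory of $G$ is stable or supersimple and $\chi(G)>2^{\aleph_0}$; see Theorem \ref{stablethm}.
\item The theory of $G$ is superstable and $\chi(G)>\aleph_0$; see Theorem \ref{ssthm}.
\end{itemize}
\end{theorem*}

Our first step resembles the approach of Boney and Grossberg \cite{bg} to forking in abstract elementary classes. Their approach extends the coheirs of Lascar and Poizat \cite{lp}. They call a type independent over a base when its small approximations are realized in that base. They derive symmetry from a structural hypothesis, and then work from a short list of axioms. We work along a well-ordering of $G$. The predecessors of a vertex are approximated inside a countable set of predecessors. Symmetry, which for us comes from simplicity, turns this around: the vertex is independent from its predecessors over that set. It follows that the countable hulls of any two vertices are independent over their intersection.

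From there the argument differs from the earlier ones in three ways.
\begin{enumerate}
\item The proof in \cite{hks2} represents a saturated model as a generalized Ehrenfeucht--Mostowski model. The existence of such representations characterizes stability, so they are unavailable here. We need only one edge and an elementary map that carries one endpoint to the other.

\item Building $\Sh_n$ from such a map appears to require higher amalgamation, which can fail in simple theories. We build $\Sh_{2n-1}$ instead. Then every amalgamation problem has the shape of a tree, and the independence theorem solves it.

\item Under stronger hypotheses an edge depends on only finitely much of the intersection of the two hulls. This is what lowers the bounds.
\end{enumerate}

Several ingredients are borrowed. Sorting edges by the overlap pattern of their endpoints comes from \cite{hks1,hks2}. Decomposing a model into independent closed sets is a standard device of stability theory; compare Cohen and Shelah \cite{cs}. Section \ref{sssec} adapts the coloring by a first difference that Erd\H{o}s and Hajnal used for shift graphs. We do not know whether the bounds $\beth_2$ and $2^{\aleph_0}$ above can be lowered further.

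Section \ref{prelim} fixes notation and reduces the problem to finding a homomorphism. Section \ref{axioms} recalls the properties of independence and defines shift maps. Section \ref{connect} builds shift graphs from shift maps. Section \ref{mainsec} proves the main theorem and discusses its hypotheses. Sections \ref{boundsec} and \ref{sssec} obtain the smaller bounds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A graph is a set with a symmetric irreflexive relation $E$, and $\chi(G)$ is its chromatic number. A homomorphism is a map that sends edges to edges. We say that $G$ \emph{contains} $H$ if there is an injective homomorphism $H\to G$. As in the conjecture, the copy need not be induced. Elementarily equivalent graphs contain the same finite graphs.

\begin{defin}
Let $n\geq 1$ and let $\lambda$ be an ordinal. The vertices of the \emph{shift graph} $\Sh_n(\lambda)$ are the increasing $n$-tuples from $\lambda$. For each $a_0<\dots<a_n<\lambda$ there is an edge between $(a_0,\dots,a_{n-1})$ and $(a_1,\dots,a_n)$. When we view $\Sh_n(\lambda)$ as a directed graph, this edge points from the first tuple to the second.
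\end{defin}

By the Erd\H{o}s--Rado theorem, $\chi(\Sh_n(\beth_{n-1}(\mu)^+))>\mu$ for every infinite $\mu$. The next lemma is from \cite{hks1}. We include its proof.

\begin{lemma}\label{hom}
If there is a homomorphism $f:\Sh_k(\omega)\to H$, then there is $n\leq k$ such that $H$ contains $\Sh_n(N)$ for all $N<\omega$.
\end{lemma}

\pf By the canonical Ramsey theorem \cite{er}, after passing to an infinite subset of $\omega$ we may assume that there is $S\subseteq\{0,\dots,k-1\}$ with
\[f(a)=f(b)\iff a_i=b_i\text{ for all }i\in S.\]
Since $H$ has no loops, $S\neq\emptyset$. List the maximal intervals of $S$ in increasing order as $\{m_l,\dots,m_l+n_l-1\}$ for $l<r$, and let $n=\max_l n_l$.

Fix $N$, and set $\nu(l,u)=(k+1)(lN+u+1)$ for $l<r$ and $u<N$. These numbers increase lexicographically, with gaps of length $k+1$. Given $u_0<\dots<u_{n-1}<N$, choose an increasing $k$-tuple $a$ such that $a_{m_l+i}=\nu(l,u_i)$ for all $l<r$ and $i<n_l$. Set $F(u_0,\dots,u_{n-1})=f(a)$. This does not depend on the choice of $a$, and $F$ is injective because some $n_l$ equals $n$.

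Now let $u_0<\dots<u_n<N$. Since $m_l+n_l<m_{l+1}$, there is an increasing $(k+1)$-tuple $a$ with $a_{m_l+i}=\nu(l,u_i)$ for all $l<r$ and $i\leq n_l$. Then $F(u_0,\dots,u_{n-1})=f(a_0,\dots,a_{k-1})$ is adjacent to $F(u_1,\dots,u_n)=f(a_1,\dots,a_k)$. \done

Simplicity, supersimplicity, stability, and superstability pass to interpretable structures. So our theorems apply to graphs definable in structures of any language, and it is enough to work in the language $L=\{E\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of independence and the definition of a shift map}\label{axioms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{hypothesis}\label{hyp}
Except in Proposition \ref{zykov}, $G$ is an infinite graph whose $L$-theory $T$ is simple. We work in a monster model $\sea$ of $T^{eq}$ containing $G$. A \emph{vertex} is an element of the home sort, and a \emph{model} is a small elementary substructure of the home sort. The algebraic closure $\acl$ includes imaginaries.
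\end{hypothesis}

We write $A\ind_C B$ when $\tp(A/BC)$ does not fork over $C$, and $a\equiv_C b$ when $\tp(a/C)=\tp(b/C)$. Tuples may be infinite, and a function is identified with the tuple of its values.

\begin{fact}[\cite{kim}, \cite{kp}]\label{axfact}
The relation $\ind$ is invariant under automorphisms, has finite character, and satisfies the following.
\begin{enumerate}
\item[$(S)$] {\bf Symmetry.} $A\ind_C B$ iff $B\ind_C A$.
\item[$(T)$] {\bf Transitivity and monotonicity.} If $C\subseteq B\subseteq D$, then $A\ind_C D$ iff $A\ind_C B$ and $A\ind_B D$.
\item[$(E)$] {\bf Existence and extension.} We have $a\ind_C C$. If $a\ind_C B$ and $C\subseteq B\subseteq D$, then there is $a'\equiv_B a$ with $a'\ind_C D$.
\item[$(A)$] {\bf Algebraicity.} $A\ind_C B$ iff $\acl(AC)\ind_{\acl(C)}\acl(BC)$. In that case $\acl(AC)\cap\acl(BC)=\acl(C)$.
\end{enumerate}
If $T$ is supersimple, in particular if it is superstable, then for every finite tuple $a$ and every $B$ there is a finite $B_0\subseteq B$ with $a\ind_{B_0}B$.
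\end{fact}

Nonforking extensions need not be unique. The following property takes the place of uniqueness.

\begin{defin}
A set $C$ is an \emph{amalgamation base} if the following holds. Suppose that $Y_1,\dots,Y_m\supseteq C$ satisfy $Y_i\ind_C\bigcup_{l<i}Y_l$ for all $i$. Suppose that $a_1,\dots,a_m$ have the same type over $C$ and that $a_i\ind_C Y_i$ for all $i$. Then there is $a$ such that $a\equiv_{Y_i}a_i$ for all $i$ and $a\ind_C\bigcup_i Y_i$.
\end{defin}

\begin{fact}\label{basefact}\
\begin{enumerate}
\item (The independence theorem \cite{kp}) Every model is an amalgamation base.
\item (\cite[Chapter 1]{pillay}) Suppose that $T$ is stable and that $C$ is a model or $C=\acl(C)$. Then types over $C$ have unique nonforking extensions, so $C$ is an amalgamation base. Moreover, for every vertex $v$ there is a formula $d(y)$ over $C$ such that
\[E(v,u)\iff d(u)\qquad\text{for all vertices $u$ with }u\ind_C v.\]
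When $C$ is a model, $d$ can be any formula over $C$ for which this equivalence holds for all $u\in C$.
\end{enumerate}
\end{fact}

We find bases by local character. Its proof below uses a coheir condition like that of \cite{bg}, with formulas as the small approximations.

\begin{lemma}\label{coheir}
For every set $A$ and every element $a$ there is a countable $B\subseteq A$ with $a\ind_B A$. If $T$ is supersimple, then $B$ can be taken finite.
\end{lemma}

\pf By closing off in $\omega$ steps, find a countable $B\subseteq A$ such that every formula over $Ba$ that is satisfied by a tuple from $A$ is satisfied by a tuple from $B$. A type that is finitely satisfiable in $B$ does not fork over $B$. So $A\ind_B a$, and $(S)$ gives $a\ind_B A$. If $T$ is supersimple, choose a finite $B_0\subseteq B$ with $a\ind_{B_0}B$ and apply $(T)$. \done

The next lemma will be used both to take $G$ apart and to put a shift graph together. For a family $\langle X_i:i\in J\rangle$ and $\cA\subseteq J$, write $X_\cA=\bigcup_{i\in\cA}X_i$.

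\begin{lemma}\label{closed}
Let $J$ be well-ordered. For each $i\in J$ let $X_i$ be a set and let $B_i\subseteq\{j:j<i\}$, with $X_i\ind_{X_{B_i}}\bigcup_{j<i}X_j$. Call $\cA\subseteq J$ \emph{closed} if $B_i\subseteq\cA$ for all $i\in\cA$. If $\cA$ and $\cB$ are closed, then
\[X_\cA\ind_{X_{\cA\cap\cB}}X_\cB.\]
\end{lemma}

\pf Let $\cC=\cA\cap\cB$, and let $\cA_i,\cB_i,\cC_i$ be the parts of these sets below $i$. We prove the statement for these initial segments by induction. Limit stages follow from finite character, since a formula that forks over a set forks over its subsets.

Suppose that $X_{\cA_i}\ind_{X_{\cC_i}}X_{\cB_i}$. If $i\notin\cA\cup\cB$, nothing changes at the next stage. Otherwise we may assume by $(S)$ that $i\in\cA$. Since $B_i\subseteq\cA_i$, we have $X_i\ind_{X_{\cA_i}}X_{\cB_i}$. By $(S)$ and $(T)$,
\[X_{\cA_i}X_i\ind_{X_{\cC_i}}X_{\cB_i}.\]
This is the required statement if $i\notin\cB$. If $i\in\cB$, use $(S)$ and $(T)$ to move $X_i$ into the base; it may then be added to the right side. \done

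\begin{defin}\label{shiftdef}
A \emph{shift map} is an elementary map $\sigma:A\to\sea$, with $A$ small, such that $E(v,\sigma(v))$ holds for some vertex $v\in A$. Set
\[D_1=A,\qquad D_{j+1}=\{a\in A:\sigma(a)\in D_j\}.\]
Thus $D_j=\dom(\sigma^j)$, the sets $D_j$ decrease, and $D_j\cap\sigma[D_j]=\sigma[D_{j+1}]$.
\begin{enumerate}
\item The map $\sigma$ is \emph{free} if, for all $j\geq1$, the set $D_j$ is an amalgamation base and
\[D_j\ind_{\sigma[D_{j+1}]}\sigma[D_j].\]
\item The map $\sigma$ is \emph{bounded} if it fixes $D_{n+1}$ pointwise for some $n\geq1$.
\end{enumerate}
\end{defin}

The example to keep in mind has $A$ generated by independent points $a_0,\dots,a_{n-1}$, with $\sigma(a_i)=a_{i+1}$ and $v=(a_0,\dots,a_{n-1})$. Each point leaves $A$ after at most $n$ applications of $\sigma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connecting shift maps and shift graphs}\label{connect}
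%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is the following.

\begin{theorem}\label{realize}
If there is a free bounded shift map, then for some $m$ the graph $G$ contains every finite subgraph of $\Sh_m(\omega)$.
\end{theorem}

Fix such a map $\sigma:A\to\sea$, together with $v$ and $n$ as in Definition \ref{shiftdef}. Put
\[A_j=D_{n+1-j}\quad(0\leq j\leq n),\qquad A_{n+1}=A\cup\sigma[A].\]
Then $\sigma$ is the identity on $A_0$, and $A_j\cup\sigma[A_j]\subseteq A_{j+1}$ for $j\leq n$. The sets $A_0,\dots,A_n$ are amalgamation bases, and
\begin{equation}\label{free}
A_j\ind_{\sigma[A_{j-1}]}\sigma[A_j]\qquad(1\leq j\leq n).
\end{equation}

Let $\Gamma$ be a finite acyclic directed graph. In this section a \emph{path} is a directed path in $\Gamma$ with at most $n+1$ vertices, possibly empty, and $|P|$ is its number of vertices. Subpaths consist of consecutive vertices. For nonempty $P$, let $P^-$ be $P$ without its last vertex, and let ${}^-P$ be $P$ without its first vertex. We call $\Gamma$ \emph{sparse} if a nonempty path is determined by its first and last vertices.

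\begin{defin}
A \emph{realization} of $\Gamma$ consists of elementary maps $e_P:A_{|P|}\to\sea$, one for each path $P$, and a linear order $\prec$ of the paths in which proper subpaths come first. Write $X_P$ for the range of $e_P$. We require, for every nonempty $P$,
\begin{enumerate}
\item[(a)] $e_{P^-}=e_P\rest A_{|P|-1}$ and $e_{{}^-P}=e_P\circ\sigma\rest A_{|P|-1}$; and
\item[(b)] $X_P\ind_{X_{P^-}X_{{}^-P}}\bigcup_{Q\prec P}X_Q$.
\end{enumerate}
\end{defin}

By (a), $X_Q\subseteq X_P$ whenever $Q$ is a subpath of $P$. By (b), Lemma \ref{closed} applies to any two families of paths that are closed under subpaths.

\begin{prop}\label{sparse}
Every sparse $\Gamma$ has a realization.
\end{prop}

\pf We use induction on the number of vertices. If $\Gamma$ is empty, let $e_\emptyset$ be the identity on $A_0$. Otherwise let $\gamma$ be a vertex with no outgoing edge, and fix a realization of $\Gamma\setminus\{\gamma\}$.

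The new paths are those that end at $\gamma$. They form a tree $\cT$ with root $(\gamma)$, in which the parent of any other path $Q$ is ${}^-Q$. For $P\in\cT$, let $\cA_P$ be the family of all subpaths of the paths $Q^-$, where $Q\in\cT$ has $P$ as a final segment. These are old paths, so we can define
\[Y_P=X_{\cA_P}\supseteq X_{P^-}.\]
If $P$ has no children, then $Y_P=X_{P^-}$. Otherwise $Y_P$ is the union of the sets $Y_Q$ over the children $Q$ of $P$.

\begin{claim}\label{branches}
If $Q_1,\dots,Q_m$ are the children of $P$, then $Y_{Q_i}\ind_{X_{P^-}}\bigcup_{l<i}Y_{Q_l}$ for all $i$.
\end{claim}

By Lemma \ref{closed}, it suffices to show for $l\neq i$ that $\cA_{Q_i}\cap\cA_{Q_l}$ consists of the subpaths of $P^-$. Those subpaths lie in both families. Any other member of $\cA_{Q_i}$ contains a vertex $\delta$ from which there is a path to $\gamma$ with final segment $Q_i$. By sparseness, this is the only path from $\delta$ to $\gamma$. So $\delta$ cannot lie on a path with final segment $Q_l$. This proves the claim.

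We first work from the leaves to the root, deciding the type of each new map over the old sets.

\begin{claim}\label{types}
There are elementary maps $h_P:A_{|P|}\to\sea$, for $P\in\cT$, such that
\begin{enumerate}
\item[(i)] $h_P$ extends $e_{P^-}$;
\item[(ii)] $h_P[A_{|P|}]\ind_{X_{P^-}}Y_P$; and
\item[(iii)] $h_P\equiv_{Y_Q}h_Q\circ\sigma\rest A_{|P|}$ for each child $Q$ of $P$.
\end{enumerate}
\end{claim}

If $P$ has no children, take any elementary extension of $e_{P^-}$. Otherwise let $j=|P|\leq n$, let $Q_1,\dots,Q_m$ be the children, and put $k_i=h_{Q_i}\circ\sigma\rest A_j$. For $a\in A_{j-1}$, (i) and (a) give
\[k_i(a)=e_{Q_i^-}(\sigma(a))=e_{P^-}(a),\]
because deleting the first vertex of $Q_i^-$ leaves $P^-$. So the $k_i$ are elementary maps extending $e_{P^-}$, and they have the same type over $X_{P^-}$.

Applying $h_{Q_i}$ to \eqref{free} and using $(S)$, we get $k_i[A_j]\ind_{X_{P^-}}X_{Q_i^-}$. By (ii) for $Q_i$, we have $k_i[A_j]\ind_{X_{Q_i^-}}Y_{Q_i}$. Hence, by $(T)$,
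\[k_i[A_j]\ind_{X_{P^-}}Y_{Q_i}.\]
The set $X_{P^-}$ is an elementary image of $A_{j-1}$, so it is an amalgamation base. By Claim \ref{branches}, there is $h_P$ satisfying (ii) with $h_P\equiv_{Y_{Q_i}}k_i$ for all $i$. This gives (iii). It also shows that $h_P$ is elementary and satisfies (i), since $X_{P^-}\subseteq Y_{Q_i}$. The claim is proved.

Now we work from the root to the leaves. Extend $\prec$ by listing $\cT$ after the old paths, with parents before children. We choose maps $e_P$ in this order so that (a) and (b) hold and
\[e_P\equiv_{Y_P}h_P.\]
This equality of types, together with (i), already gives the first half of (a).

For the root, use (ii) and $(E)$ to choose $e_{(\gamma)}$ with range independent over $X_\emptyset$ from all the old sets. The second half of (a) holds because $\sigma$ is the identity on $A_0$.

Let $Q$ be a child of $P$. Since $Y_Q\subseteq Y_P$, (iii) gives $e_P\equiv_{Y_Q}h_Q\circ\sigma\rest A_{|P|}$. So there is $h\equiv_{Y_Q}h_Q$ with $h\circ\sigma\rest A_{|P|}=e_P$. The range of $h$ contains $X_P$, and by (ii) it is independent from $Y_Q$ over $X_{Q^-}$. By $(S)$ and $(T)$, it is independent from $Y_Q$ over $X_{Q^-}X_P$. By $(E)$, there is $e_Q\equiv_{Y_QX_P}h$ whose range is independent over $X_{Q^-}X_P$ from all earlier sets. Since $P={}^-Q$, this map satisfies (a) and (b). \done

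\noindent{\bf Proof of Theorem \ref{realize}:} Let $N<\omega$, and let $\Gamma$ be the directed graph $\Sh_n(N)$. A path with $t+1$ vertices corresponds to an increasing $(n+t)$-tuple. Since $t\leq n$, each entry of this tuple occurs in the first or the last vertex of the path. So $\Gamma$ is sparse, and it has a realization.

The paths with $n$ vertices are the vertices of $\Sh_{2n-1}(N)$. The edges of that graph are the pairs $\{Q^-,{}^-Q\}$ with $|Q|=n+1$. For such $Q$, the vertices
\[e_{Q^-}(v)=e_Q(v)\qquad\text{and}\qquad e_{{}^-Q}(v)=e_Q(\sigma(v))\]
are adjacent, because $e_Q$ is elementary. Thus $P\mapsto e_P(v)$ is a homomorphism from $\Sh_{2n-1}(N)$ to the home sort of $\sea$. By compactness, there is a homomorphism from $\Sh_{2n-1}(\omega)$. Now apply Lemma \ref{hom}, and recall that $G$ contains the same finite graphs as the home sort of $\sea$. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
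\section{The main theorem}\label{mainsec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{main}
Let $G$ be a graph whose theory is simple. If $\chi(G)>\beth_2$, then for some $n$ the graph $G$ contains every finite subgraph of $\Sh_n(\omega)$.
\end{theorem}

We will show that, if there is no free bounded shift map, then $G$ has a proper coloring with few colors.

Fix a well-ordering $<$ of $G$. By Lemma \ref{coheir}, choose for each $a\in G$ a countable set $B_a\subseteq\{b:b<a\}$ with $a\ind_{B_a}\{b:b<a\}$. Expand $G$ to a structure $G^+$ in a countable language $L^+$ by adding
\begin{itemize}
\item the order $<$ and a constant;
\item Skolem functions for all $L$-formulas; and
\item functions $f_k$ with $\{f_k(a):k<\omega\}=B_a\cup\{a\}$ for all $a$.
\end{itemize}
A \emph{hull} is a countable substructure of $G^+$. Independence and elementarity continue to refer to $T$. Every hull is a model, and it is closed in the sense of Lemma \ref{closed}. Therefore
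\begin{equation}\label{hulls}
H\ind_{H\cap H'}H'\qquad\text{for all hulls }H,H'.
\end{equation}

Let $H_v$ be the hull generated by $v$. Its elements are the values $t(v)$ of the $L^+$-terms in one variable. Call $(v,w)$ a \emph{$p$-edge} if $E(v,w)$ holds and both vertices have the complete $L^+$-type $p$ in $G^+$. In that case
\[\theta:H_v\to H_w,\qquad\theta(t(v))=t(w),\]
is an $L^+$-isomorphism and an elementary map.

\begin{defin}
Let $(v,w)$ be a $p$-edge. A hull $O\subseteq H_v\cap H_w$ \emph{supports} $(v,w)$ if there is an elementary map $g:H_w\to\sea$ that fixes $O$ pointwise and satisfies
\[g[H_w]\ind_O H_v\qquad\text{and}\qquad E(v,g(w)).\]
The \emph{pattern} of $(v,w,O)$ is the set of pairs of terms $(s,t)$ such that $s(w)=t(v)\in O$.
\end{defin}

By \eqref{hulls}, the hull $H_v\cap H_w$ always supports $(v,w)$, with $g$ the identity. The next lemma says that a pattern which yields no shift graph is bipartite.

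\begin{lemma}\label{bipartite}
Suppose that there is no free bounded shift map. Let $O$ support the $p$-edge $(v,w)$, with pattern $\pi$. Then there is a function $c$ from the realizations of $p$ in $G^+$ to $\{0,1\}$ such that $c(u)\neq c(u')$ whenever
\begin{equation}\label{match}
s(u')=t(u)\quad\text{for all }(s,t)\in\pi.
\end{equation}
\end{lemma}

\pf Let $\tau$ be the restriction of $\theta$ to $\theta^{-1}[O]$. It is an $L^+$-isomorphism between two hulls inside $H_v$, and
\[(s,t)\in\pi\iff s(v)\in\dom(\tau)\text{ and }\tau(s(v))=t(v).\]
Let $g$ witness that $O$ supports the edge. Then $\sigma=g\circ\theta$ is a shift map with domain $H_v$, and it extends $\tau$.

We check that $\sigma$ is free. Since $\sigma[H_v]\ind_O H_v$ and $O$ is a model, $(A)$ gives $H_v\cap\sigma[H_v]=O$. It follows that $D_{j+1}=\dom(\tau^j)$ for $j\geq1$, and that $\sigma[D_2]=O$. This gives the independence required for $j=1$. For $j\geq2$, both $D_j$ and $\sigma[D_j]=\tau[D_j]$ are hulls, so \eqref{hulls} gives the required independence. Every $D_j$ is a model, and hence an amalgamation base.

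So $\sigma$ is not bounded. For each $k\geq1$, choose $a_k\in\dom(\tau^{2k})$ with $\tau(a_k)\neq a_k$. Since $\tau$ preserves $<$, the elements $a_k,\tau(a_k),\dots,\tau^{2k}(a_k)$ are distinct. For $-k\leq i\leq k$, choose a term $r^k_i$ with $r^k_i(v)=\tau^{k+i}(a_k)$. Then $(r^k_i,r^k_{i+1})\in\pi$ for $-k\leq i<k$.

Let $Z$ be the set of $\omega$-sequences from $G$, modulo eventual equality. For $u$ realizing $p$, define $z_u:\mathbb{Z}\to Z$ by letting $z_u(i)$ be the class of the sequence $k\mapsto r^k_i(u)$, which is defined for all large $k$. As $u$ and $v$ have the same $L^+$-type, $z_u$ is injective. If \eqref{match} holds, then
\[z_{u'}(i)=z_u(i+1)\qquad\text{for all }i\in\mathbb{Z}.\]
The group $\mathbb{Z}$ acts freely by translation on the injective functions $\mathbb{Z}\to Z$. Choose a representative of each orbit. Let $c(u)$ be the parity of the integer that translates the representative of the orbit of $z_u$ to $z_u$. \done

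We state the count with a parameter, since Section \ref{boundsec} needs it again.

\begin{prop}\label{count}
Let $\mu$ be infinite. Suppose that a support can be chosen for every $p$-edge, for every $p$, so that at most $\mu$ patterns occur for each fixed $p$. If $\chi(G)>2^\mu$, then there is a free bounded shift map.
\end{prop}

\pf Suppose that there is none. Let $\Pi_p$ be the set of patterns that occur for $p$. For each $\pi\in\Pi_p$, fix a function $c_{p,\pi}$ as in Lemma \ref{bipartite}. Give a vertex $u$ of $L^+$-type $p$ the color
\[\bigl(p,\langle c_{p,\pi}(u):\pi\in\Pi_p\rangle\bigr).\]
This uses at most $2^{\aleph_0}\cdot2^\mu=2^\mu$ colors. Adjacent vertices of different types get different colors. If $(v,w)$ is a $p$-edge with pattern $\pi$, then \eqref{match} holds for $u=v$ and $u'=w$, so $c_{p,\pi}(v)\neq c_{p,\pi}(w)$. Thus $\chi(G)\leq2^\mu$, a contradiction. \done

\noindent{\bf Proof of Theorem \ref{main}:} Support each $p$-edge $(v,w)$ by $H_v\cap H_w$. A pattern is a subset of a fixed countable set, so Proposition \ref{count} applies with $\mu=2^{\aleph_0}$. Theorem \ref{realize} finishes the proof. \done

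This answers Taylor's original question for these graphs.

\begin{cor}\label{taylorcor}
Under the hypotheses of Theorem \ref{main}, $G$ has elementary extensions of arbitrarily large chromatic number.
\end{cor}

\pf Let $n$ be as in the theorem. By compactness, for every $\lambda$ some elementary extension of $G$ contains $\Sh_n(\lambda)$. The chromatic numbers of these graphs are unbounded. \done

We now comment on the two hypotheses.

\medskip\noindent\underline{``the theory is simple''}

Some hypothesis on the theory is needed, however large the chromatic number is. The following is a transfinite form of Zykov's construction \cite{zykov}. We make no claim of novelty for it.

\begin{prop}\label{zykov}
For every infinite $\lambda$ there is a graph $G$ with $\chi(G)>\lambda$ such that, for every $n$, some finite subgraph of $\Sh_n(\omega)$ is not contained in $G$.
\end{prop}

\pf We build a directed graph in $\lambda^+$ stages. Let $R(u)$ be the set of vertices with a directed path to $u$, including $u$ itself. At each stage, consider every set $S$ of at most $\lambda$ earlier vertices for which the sets $R(u)$, $u\in S$, are pairwise disjoint. For each such $S$, add a new vertex that receives an edge from each member of $S$. By induction, $|R(u)|\leq\lambda$, and there is at most one directed path from one vertex to another. Let $G$ be the underlying graph.

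Take a coloring of $G$ with $\lambda$ colors. Call a color $i$ \emph{small} if some set $F_i$ of size at most $\lambda$ meets $R(u)$ for every $u$ of color $i$. Let $F$ be the union of the sets $F_i$ over the small colors. For each other color $i$, recursively choose $u_i$ of color $i$ with $R(u_i)$ disjoint from $F$ and from the sets $R(u_l)$ chosen earlier. Let $u$ be the vertex added for $\{u_i\}_i$ at a stage after $F$ and all the $u_i$ have appeared. Then $R(u)$ misses $F$, so the color $i$ of $u$ is not small. Thus $u$ is adjacent to the vertex $u_i$ of the same color.

Suppose that $G$ contains $\Sh_n(N)$ for all $N$. By Ramsey's theorem, there is a copy of $\Sh_n(2n+1)$ whose edges all have their usual direction, or all have the opposite one. But $\Sh_n(2n+1)$ has two directed paths from $(0,\dots,n-1)$ to $(n+1,\dots,2n)$, one that uses the entry $n$ and one that skips it. This is a contradiction. \done

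\noindent\underline{``$\chi(G)>\beth_2$''}

This bound comes only from counting patterns. A finitely generated support is described by finitely many terms, and using such supports removes one exponential. We do this next.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Getting finitely generated supports}\label{boundsec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the expansion $G^+$ of Section \ref{mainsec}.

\begin{lemma}\label{fingen}
If $T$ is stable or supersimple, then every $p$-edge has a finitely generated support.
\end{lemma}

\pf Let $(v,w)$ be a $p$-edge and let $C=H_v\cap H_w$. By \eqref{hulls}, $H_v\ind_C H_w$.

Suppose first that $T$ is stable. Let $d(y)$ be a formula over $C$ given for $v$ by Fact \ref{basefact}(2). Then $d(w)$ holds. Let $O\subseteq C$ be the hull generated by the parameters of $d$. Since $E(v,u)$ is equivalent to $d(u)$ for all $u\in O$, the last part of Fact \ref{basefact}(2) shows that $d$ also serves for $v$ over the model $O$. By $(E)$, there is an elementary map $g$ on $H_w$ that fixes $O$ and satisfies $g[H_w]\ind_O H_v$. Then $d(g(w))$ holds, and so $E(v,g(w))$.

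Now suppose that $T$ is supersimple. Choose a finite $C_0\subseteq C$ with $w\ind_{C_0}C$, and let $O$ be the hull generated by $C_0$. By $(T)$, $w\ind_O H_v$. By $(E)$, there is an elementary map $g$ on $H_w$ that fixes $O\cup\{w\}$ and satisfies $g[H_w]\ind_{Ow}H_v$. By $(S)$ and $(T)$, $g[H_w]\ind_O H_v$. Finally, $g(w)=w$ is adjacent to $v$. \done

\begin{theorem}\label{stablethm}
Let $G$ be a graph whose theory is stable or supersimple. If $\chi(G)>2^{\aleph_0}$, then for some $n$ the graph $G$ contains every finite subgraph of $\Sh_n(\omega)$.
\end{theorem}

\pf Give each $p$-edge $(v,w)$ a support $O$ generated by a finite tuple. Write this tuple as $\bar s(w)=\bar t(v)$, for tuples of terms $\bar s$ and $\bar t$. A pair $(s,t)$ belongs to the pattern iff there is a term $r$ such that
\[s(w)=r(\bar s(w))\qquad\text{and}\qquad t(v)=r(\bar t(v)).\]
Each of these equations is decided by $p$. So the pattern is determined by $p$, $\bar s$, and $\bar t$, and only countably many patterns occur for each $p$. Apply Proposition \ref{count} with $\mu=\aleph_0$, and then Theorem \ref{realize}. \done

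Besides stable graphs, this covers all graphs definable in pseudofinite fields, in models of ACFA, or in models of the theory of the random graph. The proof of Corollary \ref{taylorcor} applies to it unchanged, and also to Theorem \ref{ssthm} below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Superstable graphs revisited}\label{sssec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With only countably many colors, we can no longer color a vertex by its complete type. We instead record finitely many formulas about it. These will be enough to show that the two parts of a vertex that matter have the same type.

\begin{theorem}\label{ssthm}
Let $G$ be a graph whose theory is superstable. If $\chi(G)>\aleph_0$, then for some $n$ the graph $G$ contains every finite subgraph of $\Sh_n(\omega)$.
\end{theorem}

\pf Well-order $G$. By Lemma \ref{coheir}, choose for each $a$ a \emph{finite} set $B_a\subseteq\{b:b<a\}$ with $a\ind_{B_a}\{b:b<a\}$. We add no Skolem functions. By K\H{o}nig's lemma, the least closed set $\cl(v)$ containing a vertex $v$ is finite. For closed sets $X$ and $Y$, Lemma \ref{closed} and $(A)$ give
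\begin{equation}\label{acl}
\acl(X)\ind_{\acl(X\cap Y)}\acl(Y)\qquad\text{and}\qquad\acl(X)\cap\acl(Y)=\acl(X\cap Y).
\end{equation}

Regard a finite closed set as a structure with the order $<$ and the relation $b\in B_a$. Call two such sets \emph{similar} if they are isomorphic. The isomorphism is then unique, and it preserves closed subsets. We name a subset of a finite closed set by the positions of its elements in the order.

For each finite closed $X$, including the empty set, fix an enumeration $\langle X_{(i)}:i<\omega\rangle$ of $\acl(X)$. Let $X^*$ be the tuple that lists $X$ in increasing order, and then lists the elements $Y_{(i)}$ for all closed $Y\subseteq X$ and all $i<\omega$. Similar sets give tuples with the same index set. We treat the sorts of $\sea$ as unary predicates, so any two such tuples can be compared.

\medskip\noindent{\bf The coloring.} The color of $v$ records the following data, with subsets of $\cl(v)$ named by positions.
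\begin{enumerate}
\item The isomorphism type of $\cl(v)$.
\item For each pair $(I,O)$ of similar closed subsets of $\cl(v)$: either the fact that $I^*$ and $O^*$ have the same type, or a formula that is true of $I^*$ and false of $O^*$.
\item For each closed $O\subseteq\cl(v)$: a formula $d_O(y,z)$ and an index $i_O$ such that
\[E(v,u)\iff d_O(u,O_{(i_O)})\qquad\text{for all vertices $u$ with }u\ind_O v.\]
These exist by Fact \ref{basefact}(2), since a finite tuple from $\acl(O)$ is coded by a single element of $\acl(O)$.
\item For each pair $(I,O)$ of closed subsets of $\cl(v)$: whether $d_O(v,I_{(i_O)})$ holds.
\end{enumerate}
There are countably many colors. So there are adjacent vertices $v$ and $w$ of the same color. Let $\theta:\cl(v)\to\cl(w)$ be the isomorphism, and put
\[O=\cl(v)\cap\cl(w),\qquad I=\theta^{-1}[O].\]
Then $I$ and $O$ are similar closed subsets of $\cl(v)$. The set $O$ has the same positions in $\cl(w)$ that $I$ has in $\cl(v)$.

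\medskip\noindent{\bf The shift map.} Suppose that (2) records a formula for the pair $(I,O)$. By the color of $v$, it is false of $O^*$. By the color of $w$, it is true of $\theta[I]^*=O^*$. This is impossible, so $I^*$ and $O^*$ have the same type. Hence there is an elementary bijection $\tau:\acl(I)\to\acl(O)$ that extends $\theta\rest I$ and satisfies
\begin{equation}\label{enum}
\tau(Y_{(i)})=\theta[Y]_{(i)}\qquad\text{for all closed }Y\subseteq I\text{ and }i<\omega.
\end{equation}
Let $A=\acl(\cl(v))$. By $(E)$, extend $\tau$ to an elementary map $\sigma$ on $A$ with $\sigma[A]\ind_{\acl(O)}A$.

We have $w\ind_O v$ and $E(v,w)$, so (3) gives $d_O(w,O_{(i_O)})$. Since $O=\theta[I]$, and $v$ and $w$ agree on (3) and (4), it follows that $d_O(v,I_{(i_O)})$ holds. Applying $\sigma$ and \eqref{enum}, we get $d_O(\sigma(v),O_{(i_O)})$. As $\sigma(v)\ind_O v$, (3) now gives $E(v,\sigma(v))$. So $\sigma$ is a shift map.

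\medskip\noindent{\bf Freeness.} By $(A)$, $A\cap\sigma[A]=\acl(O)$. Hence $D_2=\acl(I)$, and $D_{j+1}=\tau^{-1}[\acl(O)\cap D_j]$ for $j\geq2$. Define
\[Y_2=I,\qquad Y_{j+1}=\theta^{-1}[O\cap Y_j].\]
These form a decreasing sequence of closed subsets of $I$, and the sets $\theta[Y_j]$ are closed as well. By \eqref{acl} and induction on $j\geq2$,
\[D_j=\acl(Y_j)\qquad\text{and}\qquad\sigma[D_j]=\acl(\theta[Y_j]).\]
By \eqref{acl} again, these two sets are independent over their intersection, which is $\sigma[D_{j+1}]$. For $j=1$, the required independence holds by the choice of $\sigma$. Every $D_j$ is algebraically closed, so it is an amalgamation base by Fact \ref{basefact}(2).

\medskip\noindent{\bf Boundedness.} The finite sets $Y_j$ are eventually equal to some $F$, and then $\theta[F]\subseteq F$. Since $\theta$ preserves the order, it is the identity on $F$. By \eqref{enum}, $\sigma$ fixes every $F_{(i)}$. So it fixes $D_j=\acl(F)$ pointwise for all large $j$.

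Thus $\sigma$ is a free bounded shift map, and Theorem \ref{realize} applies. \done

The last step uses the finiteness of $\cl(v)$. In a strictly stable theory the closures can be infinite, and continuum many types can give unbounded shift maps. Lemma \ref{bipartite} handles one type at a time. We do not know whether these colorings can be combined into a countable one, and so whether every stable graph satisfies the conjecture with the bound $\aleph_0$.

\end{document}
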